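\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\Zd}{\mathbb Z_d}
\newcommand{\Det}{\mathsf{Det}}
\newcommand{\Dk}{\mathsf{Dk}}
\newcommand{\Lit}{\mathsf{Lit}}
\newcommand{\Sh}{\mathsf{Sh}}

\title{Umbral Flow: Characterising Uniform Determinism\\ in MBQCs of Any Local Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A measurement-based quantum computation (MBQC) is deterministic when its output does not depend on the measurement outcomes. The known characterisations concern a more demanding property, robust determinism, which adds three requirements: determinism must hold for all angles (uniform), with equiprobable outcomes (strong), and after every measurement (stepwise). Mhalla, Perdrix and Sanselme showed that Shadow Pauli Flow characterises robust determinism for qubit patterns with Pauli measurements.

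We remove the strong and stepwise requirements, and the restriction to qubits. We introduce \emph{Umbral Flow} and prove that a pattern on qudits of any dimension $d\ge2$ is uniformly deterministic if and only if it is consistent with an Umbral Flow. Determinism at a single generic choice of angles is already enough, and the condition can be decided in polynomial time. Some hypothesis on the angles must remain, since determinism is $\mathsf{C_=P}$-hard to decide when they are multiples of $\pi/4$. The Shadow Pauli Flow theorem follows, extended to all dimensions and to simultaneous measurements. We also compute in polynomial time the least number of measurement rounds over all strategies with Pauli corrections, including nonlinear ones that choose the measurement order adaptively. Linear corrections suffice on every open graph exactly when $d$ is square-free.
\end{abstract}

\section{Introduction}

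In the one-way model~\cite{RB01,RBB03}, a computation is a sequence of single-qubit measurements on a graph state. The outcomes are random, so each measurement is followed by Pauli corrections meant to cancel its randomness. Which corrections succeed is a basic question about the model. Danos and Kashefi~\cite{DK06} call a pattern \emph{deterministic} when it sends pure states to pure states, and \emph{uniformly deterministic} when it does so for all measurement angles. Uniform determinism is what is needed when the angles are the parameters of a variational algorithm.

Causal Flow~\cite{DK06} is sufficient for uniform determinism. The conditions that are also known to be necessary concern \emph{robust} determinism, where in addition all outcomes are equally likely and the computation is deterministic after each measurement. GFlow characterises it when all qubits are measured in planes of the Bloch sphere~\cite{BKMP07}. Pauli Flow~\cite{BKMP07} accounts for Pauli measurements but does not describe all robust patterns~\cite{PS17}. Mhalla, Perdrix and Sanselme~\cite{MPS26} closed this gap with Shadow Pauli Flow. For qudits of prime dimension and without Pauli labels, robust determinism is characterised by the flow of Booth et al.~\cite{BKMMP23}, further developed in~\cite{MB26}.

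Much less is known without the two additional requirements. Mhalla et al.~\cite{MMPST11} removed the stepwise one when all measurements are in the $XY$-plane and there are as many inputs as outputs. They assume strong determinism, and their conclusion is about the graph and not about the given corrections. Booth et al.\ record the characterisation of strong determinism as open even for qubits. The recent ZX-flow~\cite{KW26} is a sufficient condition, equivalent to Pauli Flow up to Clifford rewriting. Yet the additional requirements exclude natural computations. A redundant Pauli measurement, the basic tool of error detection, has a predictable outcome and so violates strongness. A deterministic pattern without Pauli Flow appears already in~\cite{BKMP07}.

We characterise uniform determinism itself.

\medskip\noindent\textbf{Theorem~\ref{thm:main} (Informal).} \emph{In any local dimension, an MBQC is deterministic for all angles if and only if it is deterministic for one generic choice of angles, if and only if it is consistent with an Umbral Flow.}
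\medskip

Umbral Flow relaxes Shadow Pauli Flow in two ways. First, a corrector may act arbitrarily on any set of qudits that the Pauli measurements disentangle from the outputs, whenever these measurements take place. Second, only the changes of outcomes that can actually occur need to be corrected. The theorem says that no further mechanism exists.

The proof of necessity in~\cite{MPS26} proceeds one measurement at a time, which the stepwise hypothesis permits. We instead compare two complete branches. Each is a vector of multilinear polynomials in the measurement bases, and unique factorisation shows that two branches that are always collinear differ only by a tensor factor that does not meet the outputs. The same argument characterises strong and robust determinism (Theorem~\ref{thm:strong}). It covers simultaneous measurements, which are left as future work in~\cite{MPS26}. Since it uses neither linearity of the corrections nor a fixed order, it also bounds the depth of every strategy.

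\medskip\noindent\textbf{Theorems~\ref{thm:depth} and~\ref{thm:algo} (Informal).} \emph{Choosing the order of measurements adaptively never reduces the depth, and in square-free dimension neither do nonlinear corrections. Umbral Flows and the optimal depth can be computed in polynomial time.}
\medskip

Several ingredients come from earlier work. Shadow correctors are from~\cite{MPS26}, and detectors are standard in fault tolerance~\cite{BLNPR24,KW26}. The dependence of a branch on the angles was studied in~\cite{DuK10}, and the relation between stabilisers, linear feed-forward and temporal order in~\cite{RSWH12}. That factors of multilinear polynomials have disjoint variables is classical, see e.g.~\cite{SV10}. Our depth algorithm builds layers backwards as in~\cite{MP08}, after a step akin to focusing~\cite{MMPST11,Sim21}.

Section~\ref{sec:det} defines the model and Umbral Flow, and states the results. Sufficiency is proved in Section~\ref{sec:suff}. Section~\ref{sec:nec} proves necessity and treats strong and robust determinism. Section~\ref{sec:depth} deals with general strategies and depth, and Section~\ref{sec:algo} with algorithms.

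\section{Determinism in MBQC}\label{sec:det}

\subsection{MBQC syntax and semantics}

Fix an integer $d\ge2$. Let $\omega=e^{2\pi i/d}$, $X\ket k=\ket{k+1}$ and $Z\ket k=\omega^k\ket k$ for $k\in\Zd$. We write $\simeq$ for equality up to a phase. For a set $S$ of qudits, let $\Pi_S=(\Zd^2)^S$. Extending by zeros, we regard $\Pi_S$ as a subgroup of $\Pi_{S'}$ when $S\subseteq S'$. An element $x$ with $x_v=(a_v,b_v)$ represents the Pauli operator $\sigma(x)=\bigotimes_vX_v^{a_v}Z_v^{b_v}$. If $y_v=(a'_v,b'_v)$, then
\[
\sigma(x)\sigma(y)=\omega^{[x,y]}\sigma(y)\sigma(x)\simeq\sigma(x+y),\qquad [x,y]=\sum_v(b_va'_v-a_vb'_v).
\]
We write $x\perp y$ when $[x,y]=0$. By character duality, subgroups of $\Pi_S$ satisfy $|K|\,|K^\perp|=d^{2|S|}$, $K^{\perp\perp}=K$ and $(K\cap K')^\perp=K^\perp+K'^\perp$.

\begin{definition}[Open graph]
An open graph $(G,I,O,\lambda)$ consists of a symmetric matrix $G\in\Zd^{V\times V}$ with zero diagonal, sets $I,O\subseteq V$ of inputs and outputs, and a labelling $\lambda$ of $O^c=V\setminus O$. The labelling splits $O^c$ into a set $P$ of \emph{Pauli vertices} and a set $A$ of \emph{plane vertices}, and gives each $v\in O^c$ a pair $e_v,f_v\in\Pi_{\{v\}}$ with $[e_v,f_v]=1$.
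\end{definition}

An input state $\ket\phi$ is encoded as $E_G\ket+_{I^c}\ket\phi_I$, where $E_G=\prod_{\{u,v\}}CZ_{uv}^{G_{uv}}$ and $CZ\ket{j,k}=\omega^{jk}\ket{j,k}$. Since $[e_v,f_v]=1$, each of $\sigma(e_v)$ and $\sigma(f_v)$ has $d$ distinct eigenvalues, whose ratios are powers of $\omega$. The measurements are as follows.
\begin{itemize}
\item For $v\in P$, fix a unit eigenvector $\ket{b_v}$ of $\sigma(f_v)$. Outcome $m\in\Zd$ applies $\bra{b_v}\sigma(me_v)$.
\item For $v\in A$, fix an orthonormal eigenbasis $(\ket{k;v})_{k\in\Zd}$ of $\sigma(e_v)$. Given angles $\theta_{v,1},\dots,\theta_{v,d-1}$, and with $\theta_{v,0}=0$, let $\bra{\theta_v}=d^{-1/2}\sum_ke^{-i\theta_{v,k}}\bra{k;v}$. Outcome $m$ applies $\bra{\theta_v}\sigma(me_v)$.
\end{itemize}
The fixed vectors are chosen with algebraic entries. For $d=2$ these are the measurements of~\cite{MPS26}: the planes $XY$, $XZ$, $YZ$ have $\sigma(e_v)\simeq Z,Y,X$ respectively. For prime $d$, plane measurements are the measurement spaces of~\cite{BKMMP23}. For $S\subseteq O^c$ and $m\in\Zd^S$ we write $em=\sum_{v\in S}m_ve_v$.

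\begin{definition}[Strategy]
A \emph{strategy} is a finite rooted tree. At each internal node, a set of vertices of $O^c$, called a \emph{round}, is measured. The node has one child for each vector of outcomes, and the edge to that child carries a Pauli correction on the qudits not yet measured. Each vertex of $O^c$ is measured exactly once on the way to each leaf. The \emph{byproduct} $q_\ell\in\Pi_V$ of a leaf $\ell$ is $em$ plus the sum of the corrections on the way to $\ell$, where $m$ lists the outcomes.
\end{definition}

A \emph{schedule} is an ordered partition $(V_1,\dots,V_r)$ of $O^c$ into rounds. We always write $S_i=V_1\cup\dots\cup V_i$. Each leaf of a strategy determines a schedule, and a total order is a schedule with one vertex per round. The usual patterns~\cite{DKP07} have a fixed order and linear corrections.

\begin{definition}[Pattern]
A \emph{pattern} is given by a total order $<$ on $O^c$ and, for each $u\in O^c$, an element $c_u\in\Pi_V$ supported on $O\cup\{v\in O^c: v>u\}$. The vertices are measured in order, and $\sigma(m_uc_u)$ is applied after outcome $m_u$ on $u$. We set $t_u=e_u+c_u$, so the byproduct of the outcome vector $m$ is $Tm=\sum_um_ut_u$. The pattern \emph{respects} a schedule if $c_u\in\Pi_{V\setminus S_i}$ for all $i$ and all $u\in V_i$. The vertices of each round can then be measured simultaneously.
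\end{definition}

To describe the branches, add a set $R=\{r_i:i\in I\}$ of reference qudits and let
\[
\ket\Gamma=d^{-|I|/2}\sum_{k\in\Zd^I}E_G\ket+_{I^c}\ket k_I\ket k_R,\qquad
\psi_q=\bra b_P\,\sigma(q)\ket\Gamma\quad(q\in\Pi_{V\cup R}),
\]
where $\bra b_P=\bigotimes_{v\in P}\bra{b_v}$. The vector $\psi_q$ lives on $\Omega=A\cup O\cup R$. A correction commutes with all earlier measurements, since it acts on other qudits. Hence the branch map of a leaf $\ell$ is, up to a phase,
\begin{equation}\label{eq:branch}
K_\ell(\theta):\ \ket\phi\longmapsto d^{|I|/2}\,\bra\theta_A\bra{\bar\phi}_R\,\psi_{q_\ell}.
\end{equation}
A leaf is \emph{feasible} if $\psi_{q_\ell}\ne0$. The bras $\bra{\theta_v}$ span the dual space of qudit $v$, so this means that $K_\ell(\theta)\neq0$ for some $\theta$. Every strategy has a feasible leaf, because $\sum_\ell K_\ell^\dagger K_\ell=1$.

\begin{definition}[Determinism]
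A strategy is \emph{deterministic at $\theta$} if, for every input $\ket\phi$, the vectors $K_\ell(\theta)\ket\phi$ lie on one line. It is \emph{strongly deterministic at $\theta$} if the maps $K_\ell(\theta)$ are all equal up to phases. These properties hold \emph{uniformly} if they hold at every $\theta$. A pattern is \emph{robustly deterministic} for a schedule that it respects if, for each $i$, its truncation after round $i$, with output set $V\setminus S_i$, is uniformly strongly deterministic.\footnote{All angles vary simultaneously, as in~\cite{BKMP07,BKMMP23} and in the proofs of~\cite{MPS26}.}
\end{definition}

We call $\theta$ \emph{generic} if the numbers $e^{i\theta_{v,k}}$, for $v\in A$ and $k\neq0$, are algebraically independent over $\mathbb Q$. Almost every $\theta$ is generic. By the Lindemann--Weierstrass theorem, square roots of distinct primes give an explicit example.

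\subsection{Characterising determinism}

For $D\in\Zd^V$ and $H\in\Zd^I$, with $H_v=0$ for $v\notin I$, define $s(D,H)\in\Pi_{V\cup R}$ by
\[
s(D,H)_v=\big(D_v,(GD)_v+H_v\big)\quad(v\in V),\qquad s(D,H)_{r_i}=(D_i,-H_i)\quad(i\in I).
\]
These elements form the \emph{stabiliser group} $L$. Before $E_G$ is applied, the state is fixed by $X_v$ for $v\notin I$, and by $X_iX_{r_i}$ and $Z_iZ_{r_i}^{-1}$ for $i\in I$. Conjugating by $E_G$ shows that $\ket\Gamma$ is an eigenvector of $\sigma(x)$ for all $x\in L$. So $L\subseteq L^\perp$, and $L=L^\perp$ by counting. For $d=2$, the elements of $L$ that vanish on $R$ are the familiar operators $X_DZ_{\mathsf{Odd}(D)}$ with $D\subseteq I^c$.

Let $\Lambda$ be the group generated by the $f_v$, $v\in P$. Its elements are absorbed by the Pauli measurements. Define
\[
\Det=L\cap\Lambda,\qquad L'=(L+\Lambda)\cap\Pi_\Omega .
\]
The elements of $\Det$ are the \emph{detectors}. Each one imposes a linear relation on the Pauli outcomes. The group $L'$ stabilises the state left by the Pauli measurements.

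A set $J\subseteq\Omega$ \emph{splits} if $x|_J\in L'$ for every $x\in L'$. Such sets are closed under complement and intersection, hence under union. A \emph{block} is either a single plane vertex or, when $I\ne\emptyset$, the whole of $R$.

\begin{definition}[Dark qudits and shadows]
The \emph{dark set} $\Dk$ is the largest union of blocks that splits, and $\Lit=\Omega\setminus\Dk$. A plane vertex $v$ is a \emph{shadow} if $e_v\in L+\Lambda$. The set of shadows is denoted $\Sh$.
\end{definition}

The dark set is what the Pauli measurements disentangle from the outputs. When $R$ is dark, the input has no influence on the output of any branch. A shadow is a vertex that has a shadow corrector in the sense of~\cite{MPS26}, but with no constraint on the order.

We now record what a corrector may do at each qudit without consequence. Let
\[
B_v=\begin{cases}\Zd f_v& v\in P,\\ \Pi_{\{v\}}& v\in\Dk,\\ 0& v\in\Lit,\end{cases}
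\qquad B=\bigoplus_vB_v=\Lambda+\Pi_{\Dk},\qquad N=L+B .
\]
Each of $L$, $\Lambda$ and $\Pi_\Dk$ is orthogonal to $\Det$, so $N\perp\Det$. The next lemma collects the stabiliser calculations that we need. They are of a standard kind~\cite{HDD05} and are proved for all $d$ in Appendix~\ref{app:stab}.

\begin{lemma}\label{lem:stab}
Suppose that $\psi_q\ne0$.
\begin{enumerate}
\item[(a)] $\psi_{q'}\ne0$ if and only if $q-q'\perp\Det$.
\item[(b)] For $y\in\Pi_\Omega$, $\psi_q$ is an eigenvector of $\sigma(y)$ if and only if $y\in L'$.
\item[(c)] $\psi_q$ is a product across $J$ and $\Omega\setminus J$ if and only if $J$ splits. In particular $\psi_q=g_q\otimes\kappa_q$, with $g_q$ on $\Dk$ and $\kappa_q$ on $\Lit$.
\item[(d)] If also $\psi_{q'}\ne0$, then $\kappa_q$ and $\kappa_{q'}$ are proportional if and only if $q-q'\in N$.
\end{enumerate}
\end{lemma}

Given a schedule, the \emph{admissible changes} of the outcomes of round $i$ form the group
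\[
F_i=\{\Delta\in\Zd^{V_i}: e\Delta\perp\Det\cap\Pi_{S_i}\}.
\]
For a total order, the group attached to a vertex $u$ is $\delta_u\Zd$ for a unique positive divisor $\delta_u$ of $d$. We call $u$ \emph{free} if $\delta_u=1$, and \emph{constrained} otherwise. Plane vertices are always free. For prime $d$, a vertex is constrained exactly when it is the last vertex in the support of some detector.

\begin{definition}[Umbral Flow]\label{def:flow}
An \emph{Umbral Flow} of $(G,I,O,\lambda)$ is a pair $(p,<)$, where $<$ is a total order on $O^c$ and $p:O^c\to L$, such that for all $u\in O^c$:
\begin{itemize}
\item $p(u)$ corrects $u$, that is, $p(u)_u-\delta_ue_u\in B_u$;
\item $p(u)$ is harmless in the past, that is, $p(u)_v\in B_v$ for all $v<u$ and all $v\in R$.
\end{itemize}
A pattern with order $<$ is \emph{consistent} with $(p,<)$ if for every $u$ there are coefficients $\mu_{uw}\in\Zd$, indexed by the constrained vertices $w>u$, such that
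\begin{equation}\label{eq:cons}
\delta_ut_u+\sum_w\mu_{uw}t_w-p(u)\in B.
\end{equation}
\end{definition}

The sum in~\eqref{eq:cons} accounts for later outcomes that are forced to change together with that of $u$. Without detectors, \eqref{eq:cons} simply says that $t_u$ agrees with $p(u)$ modulo $B_v$ at each qudit $v$. If moreover $d=2$ and nothing is dark, Definition~\ref{def:flow} describes a Pauli Flow.

\begin{theorem}[Main result]\label{thm:main}
For every $d\ge2$ and every pattern, the following are equivalent:
\begin{enumerate}
\item[(i)] the pattern is uniformly deterministic;
\item[(ii)] it is deterministic at some generic $\theta$;
\item[(iii)] it is consistent with an Umbral Flow of its open graph.
\end{enumerate}
\end{theorem}

In particular, a pattern that is not consistent with an Umbral Flow fails to be deterministic at almost every $\theta$. The following qubit examples lie outside the scope of Shadow Pauli Flow. We write elements of $\Pi_V$ as Pauli operators.

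\begin{example}[A redundant measurement]
Take the 4-cycle $i-a-o-b-i$ with input $i$ and output $o$. Measure $i$ in the $XY$-plane, then $a$ and $b$ in the $X$ basis. The detector $X_aX_b$ makes $b$ constrained. Let $c_i=Z_o$, $c_a=X_o$ and $c_b=0$. This pattern is consistent with $p(i)=X_aZ_iZ_o$, $p(a)=X_oZ_aZ_b$ and $p(b)=0$, taking $\mu_{ab}=1$. It implements a $Z$-rotation by the angle of $i$, up to sign. Half of the outcome strings never occur, so the open graph has no Pauli Flow and no Shadow Pauli Flow, for any order.
\end{example}

\begin{example}[Dark vertices that are not shadows]
Take the path $1-2-3-o$ with output $o$ and no input. Measure $1$ and $2$ in the $XY$-plane and $3$ in the $Z$ basis. Then $\Dk=\{1,2\}$, and the single correction $c_3=Z_o$ gives a uniformly deterministic pattern. Its outcome probabilities depend on the angles.
\end{example}

The same approach describes the stronger forms of determinism. Given a schedule, let $\Lambda_i=\Lambda\cap\Pi_{S_i}$ and $\Sh_i=\{v\in A\cap S_i: e_v\in L+\Lambda_i\}$.

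\begin{theorem}\label{thm:strong}
Let $d\ge2$.
\begin{enumerate}
\item[(a)] A pattern is uniformly strongly deterministic if and only if it is strongly deterministic at some generic $\theta$, if and only if $t_u\in L+\Lambda+\Pi_\Sh$ for every $u\in O^c$.
\item[(b)] A pattern is robustly deterministic for a schedule that it respects if and only if $t_u\in L+\Lambda_i+\Pi_{\Sh_i}$ for every $i$ and every $u\in V_i$.
\end{enumerate}
\end{theorem}

For $d=2$ and one vertex per round, part (b) is the main theorem of~\cite{MPS26}; see Remark~\ref{rk:spf}.

\begin{example}[Strong but not stepwise]
Take the path $a-1-b-2-o$ with output $o$ and no input. Measure $1,2$ in the $XY$-plane and $a,b$ in the $X$ basis, in the order $1<2<b<a$. The stabilisers $X_aZ_1$ and $X_aX_bZ_2$ make $1$ and $2$ shadows. Let $c_1=c_2=0$ and $c_a=c_b=Z_o$. The stabilisers $X_2Z_bZ_o$ and $X_1X_2Z_aZ_o$ show that condition (a) holds. However, no pattern with this order is robust. A corrector of $b$ must have an $X$-component on $1$ or $2$, and neither is a shadow until $a$ has been measured.
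\end{example}

The remaining results concern general strategies and complexity.

\begin{theorem}\label{thm:depth}
Suppose that an open graph with $O^c\ne\emptyset$ has a strategy that is deterministic at some generic $\theta$. Let $r^*$ be the least number of rounds on a feasible leaf of any such strategy. Then some uniformly deterministic strategy follows a fixed schedule of $r^*$ rounds, with all Pauli measurements in the first round. If $d$ is square-free, this strategy can be a pattern respecting that schedule. For every other $d$, some open graph has a uniformly deterministic strategy but no uniformly deterministic pattern.
\end{theorem}

\begin{theorem}\label{thm:algo}
In time polynomial in $|V|$ and $\log d$, one can:
\begin{enumerate}
\item[(a)] decide whether a pattern is uniformly deterministic, and if so find an Umbral Flow with which it is consistent;
\item[(b)] decide whether a pattern is uniformly strongly deterministic, or robustly deterministic for a given schedule;
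\item[(c)] decide whether an open graph has a uniformly deterministic strategy, and if so find $r^*$ and an optimal schedule.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:hard}
Given a qubit pattern with $XY$-plane measurements at fixed angles in $\frac\pi4\mathbb Z$, deciding whether it is deterministic is $\mathsf{C_=P}$-hard, hence $\mathsf{coNP}$-hard. The same holds for deciding whether it is strongly deterministic, and whether all its truncations are.
\end{theorem}

Thus, of the three requirements in robust determinism, uniformity is the one that makes the problem tractable.

\section{Umbral Flow is sufficient for uniform determinism}\label{sec:suff}

\begin{lemma}\label{lem:suff}
A strategy is uniformly deterministic if $q_\ell-q_{\ell'}\in N$ for all feasible leaves $\ell,\ell'$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:stab}(c,d), there is a single vector $\kappa$ on $\Lit$ such that $\psi_{q_\ell}=g_\ell\otimes\kappa$ for every leaf, with $g_\ell=0$ if $\ell$ is not feasible. In~\eqref{eq:branch}, the bras on the dark blocks turn $g_\ell$ into a scalar. The bras on the other blocks turn $\kappa$ into an output vector that does not depend on $\ell$.
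\end{proof}

\begin{proposition}\label{prop:suff}
A pattern consistent with an Umbral Flow is uniformly deterministic.
\end{proposition}
\begin{proof}
Let $n^u\in\Zd^{O^c}$ have entry $\delta_u$ at $u$, entry $\mu_{uw}$ at each constrained $w>u$, and zeros elsewhere. By~\eqref{eq:cons}, $Tn^u\in N$.

We show that $T\Delta\perp\Det$ implies $T\Delta\in N$. This is clear for $\Delta=0$. Otherwise we argue by downward induction on the first vertex $u$ with $\Delta_u\ne0$. On $\{v:v\le u\}$, the element $T\Delta$ equals $\Delta_ue_u$. So $\Delta_ue_u$ is orthogonal to the detectors supported on that set, which means that $\Delta_u=a\delta_u$ for some $a$. The vector $\Delta-an^u$ vanishes up to and including $u$. Its image under $T$ is orthogonal to $\Det$, because $N\perp\Det$. By induction this image is in $N$, and hence so is $T\Delta$.

If $m$ and $m'$ are feasible outcome vectors, then $T(m-m')\perp\Det$ by Lemma~\ref{lem:stab}(a). So $Tm-Tm'\in N$, and Lemma~\ref{lem:suff} applies.
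\end{proof}

\section{Umbral Flow is necessary for uniform determinism}\label{sec:nec}

\subsection{Branches that are always collinear}

The first lemma is about arbitrary tensors. It replaces the single-qubit lemmas used for necessity in~\cite{BKMP07,MPS26}.

\begin{lemma}\label{lem:gcd}
Let $\psi,\psi'$ be nonzero elements of a tensor product $E_1\otimes\dots\otimes E_k\otimes\mathcal H$ of finite-dimensional complex spaces. For $\beta\in E_1^*\times\dots\times E_k^*$, let $\psi(\beta),\psi'(\beta)\in\mathcal H$ be their contractions with $\beta$. Suppose that $\psi(\beta)$ and $\psi'(\beta)$ are linearly dependent for every $\beta$. Then there is a set $J\subseteq\{1,\dots,k\}$ such that
\[
\psi=g\otimes\kappa,\qquad\psi'=g'\otimes\kappa,
\]
with $g,g'\in\bigotimes_{j\in J}E_j$ and $\kappa\in\bigotimes_{j\notin J}E_j\otimes\mathcal H$.
\end{lemma}
\begin{proof}
Fix bases. The coordinates $\psi_a(\beta)$ and $\psi'_a(\beta)$ are polynomials, homogeneous of degree one in each group of variables $\beta_j$. Let $g$ be a greatest common divisor of the $\psi_a$, and write $\psi_a=g\kappa_a$. Define $g'$ and $\kappa'_a$ in the same way.

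The hypothesis gives $\kappa_a\kappa'_b=\kappa_b\kappa'_a$ for all $a,b$. So the vectors $\kappa$ and $\kappa'$ are proportional over the field of rational functions: $h\kappa'=h'\kappa$ for coprime nonzero polynomials $h,h'$. Then $h$ divides every $\kappa_a$ and $h'$ divides every $\kappa'_a$, so both are constants. After rescaling $g'$, we have $\kappa'=\kappa$.

A factor of a nonzero polynomial that is homogeneous in $\beta_j$ is itself homogeneous in $\beta_j$, and degrees add. So $g$ has degree one in $\beta_j$ for $j$ in some set $J$, and degree zero for $j\notin J$. Each nonzero $\kappa_a$ has the complementary degrees, and therefore $g'$ has the same degrees as $g$. Reading these multilinear polynomials as tensors gives the result.
\end{proof}

\begin{proposition}\label{prop:key}
If a strategy is deterministic at some generic $\theta$, then $q_\ell-q_{\ell'}\in N$ for all feasible leaves $\ell,\ell'$. In particular, it is uniformly deterministic.
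\end{proposition}
\begin{proof}
Let $\psi=\psi_{q_\ell}$ and $\psi'=\psi_{q_{\ell'}}$. Take one space $E_j$ for each block, and let $\mathcal H$ be the space of the outputs. For $v\in A$, use coordinates dual to the basis $\ket{k;v}$. Consider a $2\times2$ minor of the matrix with columns $\psi(\beta)$ and $\psi'(\beta)$. It is a polynomial with algebraic coefficients, homogeneous in each $\beta_j$.

By~\eqref{eq:branch} and determinism, the minor vanishes for every $\beta_R$ when
\[
\beta_v=(1,e^{-i\theta_{v,1}},\dots,e^{-i\theta_{v,d-1}})\quad\text{for all }v\in A.
\]
Expand it in the variables $\beta_R$. Each coefficient is a polynomial in the $\beta_v$ that vanishes at this point. Numbers that are algebraically independent over $\mathbb Q$ remain so over the algebraic numbers. So each coefficient becomes the zero polynomial when the first coordinate of every $\beta_v$ is set to $1$. By homogeneity, it is zero.

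All minors thus vanish identically. Lemma~\ref{lem:gcd} gives $\psi=g\otimes\kappa$ and $\psi'=g'\otimes\kappa$, where $g$ and $g'$ live on a union $J$ of blocks. By Lemma~\ref{lem:stab}(c), $J$ splits, so $J\subseteq\Dk$. The normalised reduced states of $\psi$ and $\psi'$ on $\Lit$ are therefore both that of $\kappa$. By Lemma~\ref{lem:stab}(d), $q_\ell-q_{\ell'}\in N$. The last assertion follows from Lemma~\ref{lem:suff}.
\end{proof}

\subsection{Necessity of Umbral Flow}

To extract correctors from Proposition~\ref{prop:key}, we check that every admissible change of outcomes does occur.

\begin{lemma}\label{lem:cont}
Let $\ell$ be a feasible leaf of a strategy, with schedule $(V_1,\dots,V_r)$, and let $\Delta\in F_i$. There is a feasible leaf $\ell'$ that has the same outcomes as $\ell$ before round $i$, and whose outcomes in round $i$ are those of $\ell$ plus $\Delta$. Moreover, $q_{\ell'}-q_\ell\in e\Delta+\Pi_{V\setminus S_i}$.
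\end{lemma}
\begin{proof}
Consider the truncated open graph in which only $S_i$ is measured. Its detector group is $\Det\cap\Pi_{S_i}$. The first $i$ rounds of $\ell$ give a nonzero map for some angles, since $K_\ell$ factors through this map. Changing the outcomes of round $i$ by $\Delta$ changes the byproduct by an element of $e\Delta+\Pi_{V\setminus S_i}$, which is orthogonal to $\Det\cap\Pi_{S_i}$. By Lemma~\ref{lem:stab}(a) for the truncated graph, the modified path also gives a nonzero map for some angles. The rest of the strategy preserves the trace, so this path extends to a feasible leaf $\ell'$. All later contributions to either byproduct lie in $\Pi_{V\setminus S_i}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The implication (i)$\Rightarrow$(ii) is immediate, and (iii)$\Rightarrow$(i) is Proposition~\ref{prop:suff}. Assume (ii), and fix a feasible outcome vector $m$. For each $u$, Lemma~\ref{lem:cont} gives a feasible vector $m+n^u$, where $n^u$ vanishes before $u$ and has entry $\delta_u$ at $u$. By Proposition~\ref{prop:key}, $Tn^u\in N$.

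Go through the free vertices $w>u$ in increasing order. At each one, subtract from $n^u$ the multiple of $n^w$ that cancels its entry at $w$. This changes no earlier entry and preserves $Tn^u\in N$. At the end,
\[
Tn^u=\delta_ut_u+\sum_{w>u\text{ constrained}}\mu_{uw}t_w\in L+B
\]
for some coefficients $\mu_{uw}$. Choose $p(u)\in L$ with $Tn^u-p(u)\in B$. This is~\eqref{eq:cons}. Since $Tn^u$ equals $\delta_ue_u$ at $u$, and vanishes on $R$ and before $u$, the pair $(p,<)$ is an Umbral Flow.
\end{proof}

\subsection{Strong and robust determinism}

\begin{proof}[Proof of Theorem~\ref{thm:strong}]
(a) The relation $K_m(\theta)\simeq K_0(\theta)$ is equivalent to $K_m\otimes\overline{K_m}=K_0\otimes\overline{K_0}$. The entries of both sides are Laurent polynomials in the $e^{i\theta_{v,k}}$ with algebraic coefficients. So the relation holds at a generic $\theta$ only if it holds at every $\theta$.

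Suppose that the pattern is uniformly strongly deterministic. Then $K_m^\dagger K_m=d^{-|O^c|}\,1$ for all $m$ and $\theta$. Every leaf is feasible, so Proposition~\ref{prop:key} gives $t_u\in N$ for all $u$. It remains to show that $\Dk\subseteq\Sh$.

If $R$ were a dark block, $K_0$ would have rank at most one, whereas it is injective on a space of dimension $d^{|I|}\ge2$. So $\Dk\subseteq A$. Write $\psi_0=g\otimes\kappa$ as in Lemma~\ref{lem:stab}(c). Then $K_0(\theta)=g(\theta)\kappa(\theta)$, where the scalar $g(\theta)$ depends only on the dark angles and the map $\kappa(\theta)$ only on the others. The norm of $K_0(\theta)$ is a nonzero constant, so $|g(\theta)|$ is one too.

Regard $g$ as a polynomial in the variables $z_{v,k}=e^{-i\theta_{v,k}}$, $k\ne0$, and let $\bar g$ be the polynomial with conjugate coefficients. Then $g(z)\bar g(z^{-1})$ is a nonzero constant. So $g$ is a unit of the ring of Laurent polynomials, that is, a monomial. As a tensor, $g$ is therefore a product of basis vectors $\ket{k_v;v}$, up to a scalar. Hence $\psi_0$ is an eigenvector of $\sigma(e_v)$ for each $v\in\Dk$, and $v\in\Sh$ by Lemma~\ref{lem:stab}(b).

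Conversely, suppose that $t_u\in L+\Lambda+\Pi_\Sh$ for all $u$. Then every byproduct $Tm$ is in this group. Adding an element of $L+\Lambda$ to $q$ changes $\psi_q$ only by a phase. If $v\in\Sh$, then $\psi_q$ is zero or has some $\ket{k;v}$ as a tensor factor, by Lemma~\ref{lem:stab}(b). A Pauli operator on $v$ sends this factor to some $\ket{k';v}$, up to a phase. The numbers $\langle\theta_v|k;v\rangle$ and $\langle\theta_v|k';v\rangle$ have the same modulus. So adding an element of $\Pi_\Sh$ to $q$ changes the map~\eqref{eq:branch} only by a phase. Hence $K_m(\theta)\simeq K_0(\theta)$ for all $m$ and $\theta$.

(b) By (a), the truncation after round $i$ is uniformly strongly deterministic if and only if $t_u\in L+\Lambda_i+\Pi_{\Sh_i}$ for all $u\in S_i$. These groups increase with $i$, so it is enough to test each $u$ in its own round.
\end{proof}

\begin{remark}[Recovering Shadow Pauli Flow]\label{rk:spf}
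Let $d=2$, with one vertex per round. Condition (b) asks for a stabiliser $p(u)=X_DZ_{\mathsf{Odd}(D)}$, $D\subseteq I^c$, that equals the correction $c_u$ on the unmeasured qubits. On an earlier Pauli vertex, it must commute with the measured observable. It may act on an earlier plane vertex $v$ only if $v$ has a shadow corrector $e_v+y\in L$, where $y\in\Lambda$ is supported on vertices up to $u$. Finally it must flip the outcome of $u$, unless $u$ itself has such a shadow corrector. In that case $p(u)$ commutes with the shadow corrector, which forces $p(u)_u\in\{0,e_u\}$. Adding the shadow corrector if necessary gives $p(u)_u=e_u$ without changing the correction. These are the conditions of~\cite{MPS26} for the order $<$.
\end{remark}

Without Pauli measurements, the strong and stepwise requirements turn out to be redundant.

\begin{corollary}\label{cor:gflow}
Suppose that $P=\emptyset$ and that every connected component of $G$ contains an output. A pattern is uniformly deterministic if and only if it is robustly deterministic, if and only if $t_u\in L$ for all $u$. For $d=2$, this says that its corrections are those of a GFlow.
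\end{corollary}
\begin{proof}
Here $L'=L$ and $\Det=0$. An element of $L$ is determined by its $X$-part on $V$ and its $Z$-part on $R$. Let $1_v$ be the indicator vector of $v$. For $v\in\Dk\cap V$, the restriction of $s(1_v,0)$ to $\Dk$ lies in $L$, so it equals $s(1_v,0)$. All neighbours of $v$ are thus dark. Since outputs are not dark, $\Dk\cap V=\emptyset$. If $R$ were a dark block, then for $i\in I$ the restriction of $s(1_i,0)$ to $R$ would be a nonzero element of $L$ with $D=0$ and $H=0$, which is impossible.

So $N=L$. By Theorem~\ref{thm:main}, uniform determinism gives $t_u\in L$ for all $u$. By Theorem~\ref{thm:strong}(b), this gives robust determinism, which implies uniform determinism.
\end{proof}

\section{General strategies and depth}\label{sec:depth}

\subsection{Which schedules can be used}

A schedule is \emph{valid} if
\begin{equation}\label{eq:valid}
e\Delta\in N+\Pi_{V\setminus S_i}\qquad\text{for all }i\text{ and all }\Delta\in F_i .
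\end{equation}
A total order $<$ is valid exactly when there is an Umbral Flow $(p,<)$.

\begin{proposition}\label{prop:valid}
If a strategy is deterministic at some generic $\theta$, then the schedule of each of its feasible leaves is valid. Conversely, each valid schedule is followed by a uniformly deterministic strategy. If $d$ is square-free, this strategy can be a pattern respecting the schedule.
\end{proposition}
\begin{proof}
The first assertion follows from Lemma~\ref{lem:cont} and Proposition~\ref{prop:key}.

For the converse, choose for each $\Delta\in F_i$ an element $c_i(\Delta)\in\Pi_{V\setminus S_i}$ with $e\Delta+c_i(\Delta)\in N$. Extend $c_i$ arbitrarily to $\Zd^{V_i}$. For $\Delta\in\Zd^{O^c}$, let $\Delta^i$ be its restriction to $V_i$ and let $y_i=e\Delta^i+c_i(\Delta^i)$. We claim that
\begin{equation}\label{eq:claim}
y_1+\dots+y_r\perp\Det\quad\Longrightarrow\quad y_1,\dots,y_r\in N.
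\end{equation}
Indeed, suppose that $y_1,\dots,y_{i-1}\in N$. Then $y_i+\dots+y_r$ is orthogonal to $\Det$, and it equals $e\Delta^i$ on $S_i$. So $\Delta^i\in F_i$, and $y_i\in N$.

Fix $m^0$ with $\psi_{em^0}\ne0$, that is, a feasible outcome of the strategy with no corrections. Our strategy applies $c_i((m-m^0)|_{V_i})$ after round $i$, where $m$ denotes the observed outcomes. For a feasible leaf $\ell$, Lemma~\ref{lem:stab}(a) gives $q_\ell-em^0\perp\Det$. By~\eqref{eq:claim} with $\Delta=m-m^0$, we get $q_\ell-em^0\in N$. So Lemma~\ref{lem:suff} applies.

If $d$ is square-free, $\Zd$ is a product of fields, so every submodule of a $\Zd$-module is a direct summand. The surjection
\[
\{(\Delta,c)\in F_i\times\Pi_{V\setminus S_i}: e\Delta+c\in N\}\longrightarrow F_i
\]
then has a linear section, and $c_i$ can be chosen linear on all of $\Zd^{V_i}$. Take the pattern with corrections $c_u=c_i(1_u)$ for $u\in V_i$. Applying~\eqref{eq:claim} to the difference of two feasible outcome vectors shows that the hypothesis of Lemma~\ref{lem:suff} holds.
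\end{proof}

Any strategy can be run one vertex at a time. Hence an open graph has a uniformly deterministic strategy if and only if it has an Umbral Flow.

\subsection{Schedules of optimal depth}

We first show that corrections on later Pauli vertices can be eliminated.

\begin{lemma}\label{lem:push}
Let $(V_1,\dots,V_r)$ be valid, and let $N_i=N+\Pi_{(A\setminus S_i)\cup O}$.
\begin{enumerate}
\item[(a)] If $v\in A\cap V_i$, then $e_v\in N_i$.
\item[(b)] If $\Delta\in\Zd^P$ and $e\Delta\perp\Det$, then $e\Delta\in N_1$.
\end{enumerate}
\end{lemma}
\begin{proof}
We show by downward induction on $i$ that every $y\in\Pi_{V\setminus S_i}$ with $y\perp\Det$ lies in $N_i$. For $i=r$ this holds because $V\setminus S_r=O$.

Assume it for $i$, and let $y\in\Pi_{V\setminus S_{i-1}}$ be orthogonal to $\Det$. Write $y|_{P\cap V_i}=e\Delta+x$, with $\Delta$ supported on $P\cap V_i$ and $x\in\Lambda$. Pairing $y$ with the detectors supported on $S_i$ shows that $\Delta\in F_i$. By validity, $e\Delta+c\in N$ for some $c\in\Pi_{V\setminus S_i}$. The element
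\[
y-x-(e\Delta+c)-y|_{A\cap V_i}
\]
is supported on $V\setminus S_i$ and is orthogonal to $\Det$, so it lies in $N_i$. Hence $y\in N_i+\Pi_{A\cap V_i}=N_{i-1}$, which completes the induction.

For (a), we have $e_v\perp\Det$, so $e_v+c\in N$ for some $c\in\Pi_{V\setminus S_i}$. Then $c\perp\Det$, so $c\in N_i$ and $e_v\in N_i$.

For (b), the restriction $\Delta^1$ of $\Delta$ to $V_1$ lies in $F_1$, so $e\Delta^1+c\in N$ for some $c\in\Pi_{V\setminus S_1}$. The element $e\Delta-(e\Delta^1+c)$ is supported on $V\setminus S_1$ and is orthogonal to $\Det$. It lies in $N_1$, and so does $e\Delta$.
\end{proof}

Define an increasing sequence of sets of plane vertices by
\[
U_0=\emptyset,\qquad U_{k+1}=\{v\in A: e_v\in N+\Pi_{U_k\cup O}\}.
\]
An integer $r\ge1$ is \emph{good} if $U_r=A$ and
\begin{equation}\label{eq:good}
e\Delta\in N+\Pi_{U_{r-1}\cup O}\qquad\text{for all }\Delta\in\Zd^P\text{ with }e\Delta\perp\Det .
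\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:depth}]
We prove that $r^*$ is the least good integer.

Take a feasible leaf with $r$ rounds, in a strategy that is deterministic at some generic $\theta$. Its schedule is valid by Proposition~\ref{prop:valid}. We claim that $A\setminus S_{r-k}\subseteq U_k$ for $0\le k\le r$. This is clear for $k=0$. Assume it for $k$, and let $v\in A\cap V_j$ with $j\ge r-k$. Lemma~\ref{lem:push}(a) gives $e_v\in N_j\subseteq N+\Pi_{U_k\cup O}$, so $v\in U_{k+1}$. This proves the claim. Taking $k=r$ gives $U_r=A$. Taking $k=r-1$ and using Lemma~\ref{lem:push}(b) gives~\eqref{eq:good}. So $r$ is good.

Conversely, let $r$ be good and set
\begin{equation}\label{eq:sched}
V_1=P\cup(A\setminus U_{r-1}),\qquad V_j=U_{r-j+1}\setminus U_{r-j}\quad(2\le j\le r).
\end{equation}
Then $V\setminus S_j=U_{r-j}\cup O$. The group $F_j$ is generated by the vectors $1_v$ for $v\in A\cap V_j$, together with the vectors $\Delta$ of~\eqref{eq:good} when $j=1$. The former satisfy~\eqref{eq:valid} because $v\in U_{r-j+1}$, and the latter because of~\eqref{eq:good}. So the schedule is valid, and Proposition~\ref{prop:valid} gives the required strategy or pattern.

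Finally, suppose that $\rho^2$ divides $d$ for a prime $\rho$, and let $k=d/\rho$. Take two vertices $u,o$ joined by an edge of weight $k$, with output $o$ and no input. Let $u$ be a Pauli vertex with $f_u=(1,0)$ and $e_u=(0,1)$. Nothing is dark, and $L$ consists of the elements
\[
X_u^aZ_u^{kb}\,X_o^bZ_o^{ka},\qquad a,b\in\Zd .
\]
The detectors are the powers of $X_u^\rho$, so $\delta_u=k$. The choice $a=0$, $b=1$ gives an Umbral Flow, hence a uniformly deterministic strategy. For a uniformly deterministic pattern, $k(e_u+c_u)$ would have to be such an element, up to a power of $X_u$. The $Z$-exponent at $u$ gives $b\equiv1\pmod\rho$. The $X$-exponent at $o$ makes $b$ a multiple of $k$, hence of $\rho$. This is a contradiction.
\end{proof}

Lemma~\ref{lem:push} also removes the stepwise hypothesis from the second theorem of~\cite{MPS26}, which concerns the existence of a Pauli Flow.

\begin{corollary}
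For $d=2$, the open graph of any uniformly strongly deterministic pattern has a Pauli Flow.
\end{corollary}
\begin{proof}
All outcome vectors are feasible, so by Lemma~\ref{lem:stab}(a) every $t_u$ is orthogonal to $\Det$. A nonzero detector is not orthogonal to $t_u$ when $u$ is the last vertex of its support. So $\Det=0$. The proof of Theorem~\ref{thm:strong} gives $\Dk\subseteq\Sh$, and the order of the pattern is valid by Proposition~\ref{prop:valid}.

Put the Pauli vertices first, then the plane vertices outside $\Sh$ in their original order, then the shadows. For each $u$ there is $p(u)\in L$ such that $p(u)-e_u$ lies in $\Lambda$ plus Paulis on outputs and on later plane vertices. This follows from Lemma~\ref{lem:push}(b) in the first group, from Lemma~\ref{lem:push}(a) in the second, and from the definition of a shadow in the third. Such a $p(u)$ vanishes on $R$, corrects $u$, and has no effect on the measurement of any earlier vertex. This is a Pauli Flow.
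\end{proof}

\section{Computing Umbral Flow}\label{sec:algo}

We represent subgroups by generators. Sums, intersections, orthogonal complements and inclusion tests reduce to linear systems over $\Zd$. These can be solved in time polynomial in their size and in $\log d$, using the Smith normal form over the integers~\cite{KB79}. So $\Det$, $L'$, the groups $F_i$, the integers $\delta_u$ and the sets of shadows are computable in polynomial time. Only the dark set needs a separate argument.

\begin{lemma}\label{lem:dark}
The set $\Dk$ can be computed in polynomial time.
\end{lemma}
\begin{proof}
We maintain a set $S\subseteq\Lit$ consisting of $O$ and some blocks, starting from $S=O$. List the other blocks as $J_1,\dots,J_k$. For $t=0,\dots,k$, test whether every $x\in L'$ supported on $S\cup J_1\cup\dots\cup J_t$ satisfies $x|_S\in L'$. It is enough to test generators, and test $0$ always succeeds.

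If test $k$ succeeds, then $S$ splits. Its complement is then dark, so $S=\Lit$ and we stop.

Otherwise let $t$ be the first test that fails, with witness $x$. We claim that $J_t\subseteq\Lit$. If $J_t$ were dark, then $x|_\Lit$ would be an element of $L'$ supported on $S\cup J_1\cup\dots\cup J_{t-1}$. Its restriction to $S$ is $x|_S$, so test $t-1$ would give $x|_S\in L'$, a contradiction. We add $J_t$ to $S$ and repeat. The total number of tests is $O(|V|^2)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:algo}]
Compute $\Dk$, and from it $B$ and $N$.

(a) For each $u$, condition~\eqref{eq:cons} is a linear system in $p(u)=s(D,H)$ and the $\mu_{uw}$. Any solution satisfies the two flow conditions, as in the proof of Theorem~\ref{thm:main}. So the pattern is uniformly deterministic if and only if all these systems have solutions.

(b) The conditions of Theorem~\ref{thm:strong} are membership tests.

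(c) The sequence $(U_k)$ is constant from $k=|A|$ on. So if a good integer exists, there is one that is at most $|A|+1$. Test these integers in order, checking~\eqref{eq:good} on generators. If none is good, there is no uniformly deterministic strategy. Otherwise the first good one is $r^*$, and~\eqref{eq:sched} is an optimal schedule.
\end{proof}

We have not tried to optimise the exponent. For Pauli Flow and for qudit flow in prime dimension, cubic algorithms are known~\cite{MB24,MB26}. The hardness result for fixed angles, Theorem~\ref{thm:hard}, is proved in Appendix~\ref{app:hard}.

\section{Conclusion}

Umbral Flow characterises uniform determinism in every local dimension, with no strong or stepwise hypothesis, and can be computed in polynomial time. It also decides determinism at every generic choice of angles. At arbitrary fixed angles, no polynomial-time criterion exists unless $\mathsf P=\mathsf{C_=P}$. Shadow Pauli Flow is the case in which the outcomes are required to be uniformly distributed and the criterion is imposed after each measurement.

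Our strategies adapt the measurements only through Pauli corrections. We leave open the characterisation of strategies that choose later angles as arbitrary functions of earlier outcomes. Another question is whether Umbral Flow can support rewriting and circuit extraction for computations with detectors, as Pauli Flow does for robust ones~\cite{Sim21}.

\begin{thebibliography}{99}\small
\bibitem{BLNPR24} H.~Bombin, D.~Litinski, N.~Nickerson, F.~Pastawski, S.~Roberts. Unifying flavors of fault tolerance with the ZX calculus. \emph{Quantum} 8, 1379 (2024).
\bibitem{BKMMP23} R.~I.~Booth, A.~Kissinger, D.~Markham, C.~Meignant, S.~Perdrix. Outcome determinism in measurement-based quantum computation with qudits. \emph{J. Phys. A} 56 (2023). arXiv:2109.13810.
\bibitem{BKMP07} D.~E.~Browne, E.~Kashefi, M.~Mhalla, S.~Perdrix. Generalized flow and determinism in measurement-based quantum computation. \emph{New J. Phys.} 9, 250 (2007).
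\bibitem{DK06} V.~Danos, E.~Kashefi. Determinism in the one-way model. \emph{Phys. Rev. A} 74, 052310 (2006).
\bibitem{DKP07} V.~Danos, E.~Kashefi, P.~Panangaden. The measurement calculus. \emph{J. ACM} 54(2) (2007).
\bibitem{DuK10} V.~Dunjko, E.~Kashefi. Algebraic characterisation of one-way patterns. arXiv:1006.1431.
\bibitem{FGHP99} S.~Fenner, F.~Green, S.~Homer, R.~Pruim. Determining acceptance possibility for a quantum computation is hard for the polynomial hierarchy. \emph{Proc. R. Soc. Lond. A} 455 (1999).
\bibitem{HDD05} E.~Hostens, J.~Dehaene, B.~De Moor. Stabilizer states and Clifford operations for systems of arbitrary dimensions and modular arithmetic. \emph{Phys. Rev. A} 71, 042315 (2005).
\bibitem{KB79} R.~Kannan, A.~Bachem. Polynomial algorithms for computing the Smith and Hermite normal forms of an integer matrix. \emph{SIAM J. Comput.} 8 (1979).
\bibitem{KW26} A.~Kissinger, J.~van de Wetering. ZX-flow: a flexible criterion for deterministic computation with ZX-diagrams. arXiv:2603.09580.
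\bibitem{MMPST11} M.~Mhalla, M.~Murao, S.~Perdrix, M.~Someya, P.~S.~Turner. Which graph states are useful for quantum information processing? TQC 2011. arXiv:1006.2616.
\bibitem{MP08} M.~Mhalla, S.~Perdrix. Finding optimal flows efficiently. ICALP 2008.
\bibitem{MPS26} M.~Mhalla, S.~Perdrix, L.~Sanselme. Shadow Pauli Flow: characterising determinism in MBQCs involving Pauli measurements. \emph{Quantum} 10, 2163 (2026). arXiv:2207.09368.
\bibitem{MB24} P.~Mitosek, M.~Backens. An algebraic interpretation of Pauli flow, leading to faster flow-finding algorithms. arXiv:2410.23439.
\bibitem{MB26} P.~Mitosek, M.~Backens. Working with measurement-based computations on qudits. arXiv:2606.30525.
\bibitem{PS17} S.~Perdrix, L.~Sanselme. Determinism and computational power of real measurement-based quantum computation. FCT 2017. arXiv:1610.02824.
\bibitem{RB01} R.~Raussendorf, H.~J.~Briegel. A one-way quantum computer. \emph{Phys. Rev. Lett.} 86, 5188 (2001).
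\bibitem{RBB03} R.~Raussendorf, D.~E.~Browne, H.~J.~Briegel. Measurement-based quantum computation on cluster states. \emph{Phys. Rev. A} 68, 022312 (2003).
\bibitem{RSWH12} R.~Raussendorf, P.~Sarvepalli, T.-C.~Wei, P.~Haghnegahdar. Symmetry constraints on temporal order in measurement-based quantum computation. arXiv:1210.0620.
\bibitem{SV10} A.~Shpilka, I.~Volkovich. On the relation between polynomial identity testing and finding variable disjoint factors. ICALP 2010.
\bibitem{Sim21} W.~Simmons. Relating measurement patterns to circuits via Pauli flow. QPL 2021.
\bibitem{Wag86} K.~W.~Wagner. The complexity of combinatorial problems with succinct input representation. \emph{Acta Informatica} 23 (1986).
\end{thebibliography}

\appendix

\section{Proof of Lemma~\ref{lem:stab}}\label{app:stab}

Let $K=K^\perp$ be a subgroup of $\Pi_S$, and let $\ket\xi$ be a unit vector with $\sigma(y)\ket\xi=\eta(y)\ket\xi$ for all $y\in K$. If $y\notin K$, some $x\in K$ has $[x,y]\neq0$. Conjugating by $\sigma(x)$ then shows that $\bra\xi\sigma(y)\ket\xi=0$. The Pauli operators form an orthogonal basis of the space of operators, so
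\begin{equation}\label{eq:proj}
\ket\xi\bra\xi=d^{-|S|}\sum_{y\in K}\overline{\eta(y)}\,\sigma(y).
\end{equation}
Let $\gamma(x)$ be the eigenvalue of $\sigma(x)$ on $\ket\Gamma$, for $x\in L$. Let $\beta(y)$ be that of $\sigma(y)$ on $\ket b_P$, for $y\in\Lambda$.

\medskip\noindent(a) Each $(e_v,f_v)$ is a basis of $\Zd^2$, so $\Lambda$ is its own orthogonal complement within $\Pi_P$. Applying~\eqref{eq:proj} to $\ket b_P$ gives
\[
\|\psi_q\|^2=d^{-|P|}\sum_{y\in\Lambda}\overline{\beta(y)}\,\omega^{[y,q]}\bra\Gamma\sigma(y)\ket\Gamma
=d^{-|P|}\sum_{y\in\Det}\overline{\beta(y)}\gamma(y)\,\omega^{[y,q]} .
\]
Under addition of $y$'s, both $\beta$ and $\gamma$ acquire the phase that appears in $\sigma(y)\sigma(y')\simeq\sigma(y+y')$. So $\bar\beta\gamma$ is a character of $\Det$. The sum is nonzero exactly when the character $y\mapsto\overline{\beta(y)}\gamma(y)\omega^{[y,q]}$ is trivial. If this holds for $q$, it holds for $q'$ if and only if $q-q'\perp\Det$.

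\medskip\noindent(b) In $\Pi_{V\cup R}$ we have $\Lambda^\perp=\Lambda+\Pi_\Omega$. Hence $L'=\{x|_\Omega:x\in L\cap\Lambda^\perp\}$. An element $y\in\Pi_\Omega$ is thus orthogonal to $L'$ if and only if $y\in(L\cap\Lambda^\perp)^\perp=L+\Lambda$. So $L'$ is its own orthogonal complement within $\Pi_\Omega$. For $x\in L\cap\Lambda^\perp$,
\begin{equation}\label{eq:eig}
\sigma(x|_\Omega)\psi_q=\overline{\beta(x|_P)}\,\bra b_P\,\sigma(x)\sigma(q)\ket\Gamma=\overline{\beta(x|_P)}\,\gamma(x)\,\omega^{[x,q]}\,\psi_q .
\end{equation}
So $\psi_q$ is an eigenvector of $\sigma(y)$ for $y\in L'$. For $y\notin L'$ the expectation of $\sigma(y)$ is zero, so $\psi_q$ is not an eigenvector.

\medskip\noindent(c) Suppose that $\psi_q$ is a product across $J$, and let $y\in L'$. The expectation of $\sigma(y)$ is nonzero, and it is the product of those of $\sigma(y|_J)$ and $\sigma(y|_{\Omega\setminus J})$. So $y|_J\in L'$. Conversely, if $J$ splits, then $L'=(L'\cap\Pi_J)\oplus(L'\cap\Pi_{\Omega\setminus J})$. The sum~\eqref{eq:proj} for $\psi_q/\|\psi_q\|$ is then a tensor product of two sums.

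\medskip\noindent(d) By this factorisation, $\kappa_q$ is determined up to a scalar by the eigenvalues of the operators $\sigma(y)$, $y\in L'\cap\Pi_\Lit$. These $y$ are the restrictions to $\Omega$ of the elements of
\[
L\cap\Lambda^\perp\cap\Pi_\Dk^\perp=(L+\Lambda+\Pi_\Dk)^\perp=N^\perp .
\]
By~\eqref{eq:eig}, the eigenvalues for $q$ and $q'$ agree if and only if $q-q'\perp N^\perp$, that is, $q-q'\in N$. \qed

\section{Proof of Theorem~\ref{thm:hard}}\label{app:hard}

The reduction adapts the argument of Fenner et al.~\cite{FGHP99} for quantum circuits. Deciding whether a Boolean circuit $f:\{0,1\}^n\to\{0,1\}$ is balanced is $\mathsf{C_=P}$-complete~\cite{Wag86}. We may assume that $f$ is not constant. Indeed, replace it by $f'(x,b,c)$, equal to $f(x)$ if $b=0$ and to $c$ if $b=1$. The function $f'$ is not constant, and it is balanced exactly when $f$ is.

Prepare $H^{\otimes n}\,2^{-n/2}\sum_x(-1)^{f(x)}\ket x$, where $H$ is the Hadamard gate, computing and uncomputing $f$ on ancillas. Then flip a fresh qubit $o$, initially $\ket0$, if the $n$ qubits are all zero. Toffoli gates have exact Clifford+$T$ circuits, so this is a Clifford+$T$ circuit of polynomial size. Let $\ket\Psi$ be its output. The probability that $o$ reads $1$ is $\epsilon^2$, where $\epsilon=2^{-n}\sum_x(-1)^{f(x)}$. Since $f$ is not constant, $\epsilon^2<1$. Hence $\ket\Psi$ is an eigenvector of $Z_o$ if and only if $f$ is balanced.

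The standard translation of circuits~\cite{DKP07,DK06} gives in polynomial time a pattern with Causal Flow and no input that prepares $\ket\Psi$. Its measurements are in the $XY$-plane at multiples of $\pi/4$, and all its truncations are strongly deterministic. Multiply the correction of its last measured qubit by $Z_o$. The proper truncations are unchanged. Up to phases and a common normalisation, half of the branches now output $\ket\Psi$ and the other half output $Z_o\ket\Psi$. If $f$ is balanced, the new pattern and all its truncations are strongly deterministic. Otherwise it is not deterministic. \qed

\end{document}
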